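\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Two-round Ramsey games for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon, Das, Lee and M\'esz\'aros proved that if the $2$-density of a graph $H$ can be lowered by deleting one edge and $p=cn^{-1/m_2(H)}$ for any $c>0$, then with high probability no $H$-free $2$-colouring of $G_{n,p}$ survives the addition of $\omega(1)$ random edges. They also proved a three-colour version and asked for a classification of the graphs that satisfy these conclusions.

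We give this classification, showing in particular that the two conclusions are equivalent. More generally, for graphs $H$ containing a cycle and small $c$, we determine up to a constant factor how many extra random edges are needed, for both two and three colours, apart from an exceptional class of graphs whose critical parts can be destroyed by deleting a star or a triangle. For the exceptional graphs we determine the two-colour exponent up to a factor of $3/2$, and we show that our general formula can fail by exactly this factor.
\end{abstract}

\section{Introduction}

Ramsey's theorem is one of many classical results that remain true when the complete graph is replaced by a sparse random graph. The density at which this happens was found by R\"odl and Ruci\'nski~\cite{RR93,RR95}. Given a graph $H$ with at least one edge, we call an edge-colouring \emph{$H$-free} if it has no monochromatic copy of $H$. The \emph{$2$-density} $m_2(H)$ is the maximum of $1/2$ and the ratios $(e(F)-1)/(v(F)-2)$ over subgraphs $F\subseteq H$ with $v(F)\ge3$. For $0\le x<2$ we also put
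\[ m_x(H)=\max\left\{\frac{e(F)}{v(F)-x}: F\subseteq H,\ e(F)\ge1\right\}, \]
so that $m(H)=m_0(H)$ is the usual maximum density.

\begin{thm}[R\"odl--Ruci\'nski, 1995]
Let $r\ge2$ and suppose that some component of $H$ is neither a star nor a path with three edges. There are $c,C>0$ such that, with high probability (w.h.p.), $G_{n,p}$ has an $H$-free $r$-colouring if $p\le cn^{-1/m_2(H)}$ and has none if $p\ge Cn^{-1/m_2(H)}$.
\end{thm}

Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT03} used a two-round game to measure how fragile the colourings just below this threshold are. A player chooses an $H$-free $r$-colouring of $G=G_{n,p}$, where throughout the paper
\[ p=cn^{-1/m_2(H)} \]
for a constant $c>0$. She is then shown an independent random graph $G'=G_{n,q}$ and must extend her colouring to an $H$-free $r$-colouring of $G\cup G'$. We say that $q=q(n)$ is \emph{fatal} for $r$ colours if, for every $c>0$, w.h.p.\ $G$ is such that each of its $H$-free $r$-colourings extends with probability $o(1)$. We say that $q$ is \emph{harmless} if, for all sufficiently small $c$, w.h.p.\ $G$ has an $H$-free $r$-colouring that extends with probability $1-o(1)$. A function $q^*$ is a \emph{threshold} if every $q=\omega(q^*)$ is fatal and every $q=o(q^*)$ is harmless. With four or more colours the player can use separate pairs of colours in the two rounds, so only $r=2$ and $r=3$ are of interest.

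The game for triangles was analysed in~\cite{FKRRT03}, and the results were generalised as follows by Conlon, Das, Lee and M\'esz\'aros~\cite{CDLM20}.

\begin{thm}[Conlon--Das--Lee--M\'esz\'aros, 2020]
If $m_2(H\setminus h)<m_2(H)$ for some edge $h$ of $H$, then every $q=\omega(n^{-2})$ is fatal for two colours and every $q=\omega(n^{-1/m(H)})$ is fatal for three colours.
\end{thm}

The same authors constructed graphs for which both conclusions fail, gave a further sufficient condition for the first conclusion, and posed the problem of classifying the graphs for which their theorem holds. Alon, Morris and Samotij~\cite{AMS23} later went in a different direction, finding the two-colour threshold for triangles at smaller values of $p$.

Our first result solves the classification problem. Suppose that $H$ contains a cycle. A \emph{core} of $H$ is a minimal subgraph with $2$-density $m_2(H)$. For $J\subseteq H$, let $\tau(J)$ be the least number of edges needed to meet every core contained in $J$. The hypothesis of the previous theorem thus says that $\tau(H)=1$.

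\begin{theorem}\label{thm:class}
For a graph $H$ with at least one edge, the following are equivalent.
\begin{itemize}
\item[(a)] Every $q=\omega(n^{-2})$ is fatal for two colours.
\item[(b)] Every $q=\omega(n^{-1/m(H)})$ is fatal for three colours.
\item[(c)] Either $H$ contains a cycle and
\[ e(J)-\tau(J)\le m_2(H)\big(v(J)-2\tau(J)\big)\quad\text{for all } J\subseteq H, \]
or $H$ is a forest in which the bipartition of each component has a class of size at most two.
\end{itemize}
Moreover, if (c) fails, then there is $\delta>0$ such that $n^{-2+\delta}$ is harmless for two colours and $n^{-1/m(H)+\delta}$ is harmless for three colours.
\end{theorem}

For graphs with a cycle we prove considerably more: the amount by which (c) fails usually determines both thresholds. Define
\[ \gamma(H)=\max\left\{0,\ \max_{J\subseteq H,\ \tau(J)\ge2}\frac{(e(J)-\tau(J))/m_2(H)-(v(J)-2\tau(J))}{\tau(J)-1}\right\}. \]
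Informally, once $G'$ has $n^{\gamma(H)}$ edges, each $J\subseteq H$ has at least as many copies using $\tau(J)$ edges of $G'$ as there are edges in $G'$. If $\gamma(H)>0$, we call a subgraph $J$ attaining the maximum \emph{extremal}. We call $H$ \emph{exceptional} if $\gamma(H)>0$ and, in every extremal $J$, the edges of some star or triangle meet all the cores.

\begin{theorem}\label{thm:main}
Let $H$ be a graph containing a cycle, let $\gamma=\gamma(H)$ and put
\[ q_2=n^{\gamma-2}\qquad\text{and}\qquad q_3=n^{-1/m_\gamma(H)}. \]
\begin{itemize}
\item[(a)] For $r\in\{2,3\}$, every $q=\omega(q_r)$ is fatal for $r$ colours.
\item[(b)] If $H$ is not exceptional, then $q_r$ is a threshold for $r$ colours, for both $r=2$ and $r=3$.
\item[(c)] Suppose that $H$ has an extremal subgraph $J$ with $\tau(J)=k$, and let $\gamma_0=\frac{2k-2}{2k-1}\gamma$. Then every $q=o(n^{\gamma_0-2})$ is harmless for two colours. If $H$ consists of $k\ge2$ triangles sharing a vertex, then $\gamma=1$ and $n^{\gamma_0-2}$ is a threshold for two colours.
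\end{itemize}
\end{theorem}

So, for every $H$ with a cycle, the number of extra edges needed to defeat two colours lies between $n^{2\gamma/3}$ and $n^{\gamma}$, and both extremes occur. No graph with $\gamma<1$ is exceptional (Lemma~\ref{lem:cover}), and neither is any graph whose cores are pairwise vertex-disjoint. For example, for two triangles joined by an edge we have $\gamma=1/2$, and the thresholds are $n^{-3/2}$ and $n^{-11/14}$.

At the other end of the range, if $H$ is $2$-balanced and has two vertex-disjoint cores, then both thresholds are $n^{-1/m_2(H)}$, the density at which $G'$ becomes Ramsey by itself. This applies to the counterexamples of~\cite{CDLM20}, which are formed by gluing a copy of a $2$-balanced graph $F$ with a cycle onto each edge of $F$, as long as $F\ne K_3$. For these graphs it replaces the lower bounds $n^{-v(F)/e(F)}$ and $n^{-1/m(H)+\delta}$ obtained there by optimal ones.

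\section{The necessity of the condition}\label{sec:lower}

In this section we give the player's strategies, proving the lower bounds in Theorem~\ref{thm:main}. Here and in Section~\ref{sec:upper}, $H$ contains a cycle and, without loss of generality, has no isolated vertices.

\subsection{Cores and blocks}

Put $\alpha=1/m_2(H)<1$, $\lambda=2-\alpha$ and $f(F)=v(F)-\alpha e(F)$. We will make constant use of the identity $f(F\cup F')=f(F)+f(F')-f(F\cap F')$.

Every $F\subseteq H$ with an edge has $f(F)\ge\lambda$, and we call $F$ \emph{tight} if equality holds. The cores are the minimal tight subgraphs with more than one edge. If $F\subseteq H$ shares an edge with a tight subgraph $F'$, then $f(F\cup F')\le f(F)$. The maximal tight subgraphs therefore partition $E(H)$. We call those with more than one edge \emph{blocks} and the others \emph{links}. Each core lies in a block and each block contains a core.

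In this notation, $\gamma=\gamma(H)$ is the least non-negative number such that
\begin{equation}\label{eq:gamma}
f(F)\ge\gamma+\tau(F)(\lambda-\gamma)
\end{equation}
for all $F\subseteq H$ with $\tau(F)\ge2$, and the extremal subgraphs are those among them that give equality. Since $f(F)\ge\lambda$, we have $\gamma\le\lambda$, and \eqref{eq:gamma} in fact holds for every $F\subseteq H$ with an edge. If $\gamma=\lambda$, then $q_2=q_3=n^{-\alpha}$. If $\gamma<\lambda$, then \eqref{eq:gamma} shows that $\tau(B)=1$ for every block $B$. Note also that an extremal subgraph has no isolated vertices.

\begin{lemma}\label{lem:cover}
Let $J$ be extremal, with $\tau(J)=k$.
\begin{itemize}
\item[(i)] If $F_0,\dots,F_j\subseteq J$ each have an edge and every core of $J$ shares an edge with one of them, then $f(F_0)+\dots+f(F_j)\ge f(J)+j\gamma$.
\item[(ii)] If $\gamma<1$, then $J$ contains $k$ pairwise vertex-disjoint cores.
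\end{itemize}
\end{lemma}

\begin{proof}
(i) Enlarge each $F_i$ by repeatedly adding cores of $J$ that share an edge with it. This does not increase $f(F_i)$. At the end every core of $J$ is contained in some $F_i$, so $\sum_i\tau(F_i)\ge k$. Summing \eqref{eq:gamma} gives $\sum_i f(F_i)\ge(j+1)\gamma+k(\lambda-\gamma)=f(J)+j\gamma$.

(ii) Each block has $\tau=1$, so $J$ contains cores from at least $k$ different blocks. If two of these shared a vertex, their union $F$ would have $\tau(F)\ge2$ and $f(F)\le2\lambda-1$, contradicting \eqref{eq:gamma}.
\end{proof}

\subsection{A colouring lemma}

Suppose that every edge of a graph $K$ is either \emph{old} or \emph{new}. Given $\beta\in(0,2)$, we assign \emph{cost} $\alpha$ to the old edges and $\beta$ to the new ones. The \emph{weight} $w(F)$ of a subgraph $F$ is $v(F)$ minus the total cost of its edges. It satisfies the same identity as $f$. We call $K$ \emph{sparse} if all of its non-empty subgraphs have positive weight.

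In a sparse graph, the cost of each edge can be shared between its ends so that every vertex pays less than $1$. Such fractional orientations go back to Hakimi~\cite{H65} and were used for Ramsey problems by Christoph, Martinsson, Steiner and Wigderson~\cite{CMSW24}. We need one of a special form, familiar from Zermelo's ranking model~\cite{Z29}.

\begin{lemma}\label{lem:loads}
If $K$ is sparse, there are numbers $z_v>0$ with the following property. When each edge $uv$, of cost $c_{uv}$, places a load of $c_{uv}z_u/(z_u+z_v)$ on $u$ and $c_{uv}z_v/(z_u+z_v)$ on $v$, the total load on every vertex is less than $1$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ so that the edges inside any vertex set $X$ cost at most $(1-2\eps)|X|$ in total. For $x\in[0,\infty)^{V(K)}$, let
\[ \Psi(x)=(1-\eps)\sum_v x_v+\sum_{uv\in E(K)}c_{uv}\log\left(e^{-x_u}+e^{-x_v}\right). \]
Taking $X=\{v:x_v>s\}$ and integrating over $s\ge0$ gives $\sum c_{uv}\min\{x_u,x_v\}\le(1-2\eps)\sum x_v$. Hence $\Psi(x)\ge\eps\sum x_v$, so $\Psi$ attains its minimum. At the minimum, $\partial\Psi/\partial x_v\ge0$ for each $v$. With $z_v=e^{-x_v}$, this derivative is $1-\eps$ minus the load on $v$.
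\end{proof}

The special form lets us balance the colours using a potential function, of the kind used for weighted congestion games~\cite{FKS05}.

\begin{lemma}\label{lem:colour}
Let $K$ be sparse and let $d_1+\dots+d_r=2-\beta$. Any $r$-colouring of the old edges extends to a colouring of $K$ for which there are positive functions $\sigma_1,\dots,\sigma_r$ on $V(K)$ such that
\begin{itemize}
\item[(i)] $w(F)\ge\sum_{v\in V(F)}\sigma_i(v)$ for every subgraph $F$ of colour $i$, and
\item[(ii)] $\sigma_i(u)+\sigma_i(v)>2-\beta-d_i$ for every new edge $uv$ of colour $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the loads from Lemma~\ref{lem:loads}. For a new edge $e=uv$ put $y_e=\beta/(z_u+z_v)$, so that $e$ places loads $y_ez_u$ and $y_ez_v$ on its ends. Given an extension $\chi$, let $L_i(v)$ be the load on $v$ from edges of colour $i$. Choose $\chi$ to minimise
\[ \Phi=\frac12\sum_{i=1}^r\sum_v\frac{L_i(v)^2}{z_v}-\sum_{e\text{ new}}y_e\,d_{\chi(e)}, \]
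and set $\sigma_i=1-L_i$. Then (i) holds because the edges of $F$ place their whole cost on $V(F)$.

Fix a new edge $e=uv$ and let $x_i$ be the total load on $u$ and $v$ from the edges of colour $i$ other than $e$. If $e$ is given colour $i$, then $\Phi$ equals $y_e(x_i-d_i)$ plus a term that does not depend on $i$. So $i=\chi(e)$ minimises $x_i-d_i$. As $\sum_i x_i<2-\beta=\sum_i d_i$, this minimum is negative, and $\sigma_i(u)+\sigma_i(v)=2-\beta-x_i>2-\beta-d_i$.
\end{proof}

With two colours and $d_1=d_2$, we obtain an extension in which
\begin{equation}\label{eq:two}
w(F)>\nu(1-\beta/2)\quad\text{whenever $F$ is monochromatic and has $\nu\ge1$ disjoint new edges.}
\end{equation}

\subsection{Webs of threats}

We now regard the edges of $G$ as old and the other edges of $G\cup G'$ as new. Let $\mc F$ be a finite family of graphs with old and new edges, each having a new edge and no isolated vertices, such that
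\begin{equation}\label{eq:star}
w(T)\le w(I)\quad\text{whenever } T\in\mc F,\ I\subseteq T \text{ and } e(I)\ge1.
\end{equation}
A \emph{threat} is a copy of a member of $\mc F$ in $G\cup G'$ that respects old and new edges. A \emph{web} is the union of a connected family of threats, where two threats are adjacent if they share an edge. Distinct maximal webs are edge-disjoint. By \eqref{eq:star}, adding a threat to a graph with which it shares an edge does not increase the weight. Hence
\begin{equation}\label{eq:web}
w(K)\le w(F)\quad\text{whenever $K$ is a web, } F\subseteq K\text{ and } e(F)\ge1.
\end{equation}
The next lemma is in the spirit of the exploration arguments of~\cite{RR93,NS16,KS23}. The additional difficulty is that threats may overlap in large subgraphs without any loss of weight.

\begin{lemma}\label{lem:web}
If $\beta$ is rational, $c$ is sufficiently small and $q=o(n^{-\beta})$, then w.h.p.\ every web is sparse.
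\end{lemma}

\begin{proof}
By \eqref{eq:web}, it suffices to rule out a connected family $\mc T$ of threats whose union has weight at most $0$. Suppose that $\mc T$ is such a family. A \emph{trail} is a sequence $T_1,\dots,T_m\in\mc T$, with unions $K_i=T_1\cup\dots\cup T_i$, in which each $T_i$ with $i\ge2$ has an edge in $K_{i-1}$ and an edge outside $K_{i-1}$. Step $i$ is a \emph{jump} if $T_i\cap K_{i-1}$ has an edge outside $T_{i-1}$. The weights $w(K_i)$ are non-increasing.

First, suppose that a connected family $\mc T'\subseteq\mc T$ contains the members of a trail and a threat $T$. Then we can continue the trail within $\mc T'$, with at most one more jump, until its union contains $T$. Indeed, take a shortest path $S_1,\dots,S_j=T$ in $\mc T'$ such that $S_1$ shares an edge with $K_m$. For $i\ge2$, the threat $S_i$ shares no edge with $K_m\cup S_1\cup\dots\cup S_{i-2}$. We may therefore append $S_1,\dots,S_j$, omitting $S_j$ if it contributes no further edge.

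Second, if $w(K_m)>0$, then we can continue the trail with $O(1)$ more jumps so that its weight decreases. To see this, add the remaining members of $\mc T$ to $K_m$ one by one, each sharing an edge with the current graph. Let $T$ be the first to decrease the weight, and let $K'$ be the union of the family $\mc T'$ of all earlier threats. Then $w(T)<w(T\cap K')$. The graph $T\cap K'$ is covered by $O(1)$ members of $\mc T'$, so we can continue the trail within $\mc T'$, with $O(1)$ jumps, until its union contains $T\cap K'$. Appending $T$ now decreases the weight.

All weights are multiples of a fixed positive rational, and $w(T_1)=O(1)$. Hence there is a trail with $O(1)$ jumps and $w(K_m)\le0$, which we stop at the first such $m$. If $T_i\cap K_{i-1}$ has an isolated vertex, then by \eqref{eq:star} the weight drops by at least $1$ at step $i$, so this also happens only $O(1)$ times. At every other step, $T_i\cap K_{i-1}\subseteq T_{i-1}$, and there are $O(1)$ ways to attach $T_i$. At each of the $O(1)$ remaining steps there are $m^{O(1)}$ ways. Thus $K_m$ has one of at most $A^m$ isomorphism types, where $A$ depends only on $\mc F$ and $\beta$.

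Write $q=\eps n^{-\beta}$, where $\eps=o(1)$. Since $K_m$ has weight at most $0$ and at least $m$ edges, one of which is new, the expected number of copies of each type is at most $\eps c^{m-1}$. If $c<1/(2A)$, then $\sum_m\eps A^mc^{m-1}=o(1)$.
\end{proof}

\subsection{Two colours}

Kuperwasser and Samotij~\cite{KS23} proved that, for any finite family of graphs with minimum $2$-density $d>1$, there is $c_0>0$ such that, for $p\le c_0n^{-1/d}$, w.h.p.\ $G_{n,p}$ has a $2$-colouring with no monochromatic member of the family. For small $c$, the player may therefore colour $G$ red and blue with no monochromatic copy of any core of $H$. She uses this colouring for the rest of the section.

This already proves the lower bounds when $\gamma=0$. If $q=o(n^{-2})$, then w.h.p.\ $G'$ is empty, while if $q=o(n^{-1/m(H)})$, then w.h.p.\ $G'$ contains no copy of $H$ and the new edges can all be coloured green. So assume that $\gamma>0$. Let $J$ be extremal, with $\tau(J)=k$, and call a copy of $J$ \emph{marked} if each of its cores contains a new edge. Any red or blue copy of $J$ in an extension of the colouring is marked. A marked copy $T$ has at least $k$ new edges, so for $\beta\ge\alpha$,
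\begin{equation}\label{eq:marked}
w(T)\le f(J)-k(\beta-\alpha)=\gamma+k(2-\beta-\gamma).
\end{equation}

\begin{proposition}\label{prop:two}
Let $\nu\in\{1,2\}$ and suppose that every set of edges meeting all the cores of $J$ contains $\nu$ disjoint edges. If $\gamma_0=\frac{2k-2}{2k-\nu}\gamma$, then every $q=o(n^{\gamma_0-2})$ is harmless for two colours.
\end{proposition}

\begin{proof}
Let $\beta=2-\gamma_0$, so that $\beta-\alpha\ge\lambda-\gamma\ge0$, and take the marked copies of $J$ as the threats. To verify \eqref{eq:star}, suppose that $I\subseteq T$ has an edge and that $j$ new edges of $T$ lie outside $I$. Lemma~\ref{lem:cover}(i), applied to $I$ and these $j$ edges, gives $f(I)+j\lambda\ge f(T)+j\gamma$. Hence
\[ w(I)-w(T)=f(I)-f(T)+j(\beta-\alpha)\ge0. \]
By Lemma~\ref{lem:web}, w.h.p.\ every web is sparse. Colour each maximal web as in \eqref{eq:two} and all other new edges arbitrarily. A monochromatic copy $T$ of $J$ would lie in a web and satisfy $w(T)>\nu\gamma_0/2$. However, \eqref{eq:marked} gives $w(T)\le k\gamma_0-(k-1)\gamma=\nu\gamma_0/2$.
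\end{proof}

Taking $\nu=1$ gives the first assertion of Theorem~\ref{thm:main}(c). A set of pairwise intersecting edges is a star or a triangle, so if $H$ is not exceptional, then we can choose $J$ so that $\nu=2$ is allowed. This gives the two-colour lower bound in Theorem~\ref{thm:main}(b).

\subsection{Three colours}

We will use Nash-Williams' theorem~\cite{NW64} that a graph $S$ with $m_1(S)\le2$ is the union of two forests, together with two results from the resolution of the Kohayakawa--Kreuter conjecture~\cite[Theorems 1.6 and 1.7]{CMSW24}. Here $S-S^*$ is obtained from $S$ by deleting the edges of $S^*$, and a \emph{pseudoforest} is a graph with at most one cycle in each component.

\begin{theorem}\label{thm:cmsw}
Every graph $S$ contains a pseudoforest $S^*$ with $m_2(S-S^*)\le m(S)$. If $m(S)>3/2$, then $S$ also contains a forest $S^*$ with $m_{4/3}(S-S^*)<m(S)$.
\end{theorem}

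\begin{proposition}\label{prop:three}
If $H$ is not exceptional, then every $q=o(q_3)$ is harmless for three colours.
\end{proposition}

\begin{proof}
We have dealt with $\gamma=0$, and when $\gamma=\lambda$ two colours suffice. So let $0<\gamma<\lambda$, and choose $J$ so that every marked copy has two disjoint new edges. Let $\beta=1/m_\gamma(H)\ge\alpha$ and choose $H'\subseteq H$ with $v(H')-\beta e(H')=\gamma$. Considering a core shows that $\beta<2-\gamma$, and considering a cycle shows that $\beta<1$. It follows that $H'$ is not a forest.

There will be two kinds of threat. The first is a copy of $H'$ consisting of new edges. This has weight $\gamma$ and satisfies \eqref{eq:star} by the choice of $\beta$. We call a web formed by such copies a \emph{cluster}. The second is the union $T$ of a marked copy $J'$ of $J$ with one threat of the first kind through each new edge of $J'$.

To verify \eqref{eq:star} for $T$, group the chosen copies of $H'$ into edge-disjoint clusters, and let $I\subseteq T$ have an edge. By \eqref{eq:web}, adding to $I$ the clusters that share an edge with it does not increase $w(I)$. So we may assume that $I$ is edge-disjoint from the clusters $S_1,\dots,S_j$ and contains the others. Put $F_0=J'\cap I$ and $F_i=J'\cap S_i$. Each of these has an edge, and each new edge of $J'$ lies in exactly one of them. Adding $J',S_1,\dots,S_j$ to $I$ in turn, and using $w(S_i)\le\gamma$ and Lemma~\ref{lem:cover}(i), we get
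\[ w(T)-w(I)\le w(J')-\sum_{i=0}^j w(F_i)+j\gamma=f(J')-\sum_{i=0}^j f(F_i)+j\gamma\le0. \]

By Lemma~\ref{lem:web}, w.h.p.\ every web is sparse. Colour green all new edges that lie in no threat. However we colour the rest, any green $H'$ and any red or blue $J$ will lie in a web. It therefore suffices to colour each maximal web $K$ without creating these graphs.

\medskip
\noindent\emph{Case 1: $\gamma<1$.} Apply Lemma~\ref{lem:colour} with $d_i=\gamma/3$ for red and blue and $d_i=2-\beta-2\gamma/3$ for green. Summing (ii) around a cycle shows that a green copy of $H'$ would have weight more than $\frac32\cdot\frac{2\gamma}{3}=\gamma$, which is false. By Lemma~\ref{lem:cover}(ii), a red or blue copy of $J$ would have $k$ disjoint new edges, and so weight more than $k(2-\beta-\gamma/3)$. As $k\ge2$, this contradicts \eqref{eq:marked}.

\medskip
\noindent\emph{Case 2: $\gamma\ge1$.} Let $w^*$ be the weight when new edges cost $2-\gamma$ instead of $\beta$. Fix loads on $K$ as in Lemma~\ref{lem:loads}, for the original costs. The maximal clusters partition the new edges of $K$. Let $S$ be one of them and let $\ell(v)$ be the load placed on $v$ by the edges of $S$. Then $\sum_{v\in V(S)}(1-\ell(v))=w(S)\le\gamma$, with every term positive. We claim that there is $S^*\subseteq S$ such that $S-S^*$ contains no $H'$ and
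\begin{equation}\label{eq:fit}
(2-\gamma)e(F)\le\sum_{v\in V(F)}\ell(v)\quad\text{for all } F\subseteq S^*.
\end{equation}
The inequality in \eqref{eq:fit} holds if $F$ has no edges or if $w^*(F)\ge\gamma$. In particular, since $\gamma\ge1$, it holds for all forests.

If $m_1(S)\le2$, split $S$ into two forests and let $S^*$ be one of them. So suppose that $m_1(S)>2$. As $m_1(S)\le m(S)+1/2$ and $K$ is sparse, we have $3/2<m(S)<1/\beta$. If $\gamma\le4/3$, then $m_{4/3}(H')\ge1/\beta$, and we take the forest from Theorem~\ref{thm:cmsw}.

If $\gamma>4/3$, take the pseudoforest from Theorem~\ref{thm:cmsw}. Every subgraph of $S-S^*$ with at least two vertices then has weight at least $2-\beta>\gamma$, so $S-S^*$ contains no $H'$. If $F\subseteq S^*$ has at least four vertices, then $w^*(F)\ge4(\gamma-1)>\gamma$. Hence only a triangle can violate \eqref{eq:fit}, and it does so only if $1-\ell$ sums to more than $3(\gamma-1)$ over its vertices. The triangles of $S^*$ are vertex-disjoint and $6(\gamma-1)>\gamma$, so there is at most one such triangle. If there is one, then \eqref{eq:web} gives
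\begin{equation}\label{eq:heavy}
w(F)\ge w(S)>3(\gamma-1)>1\quad\text{for all $F\subseteq S$ with an edge.}
\end{equation}
In particular $m_1(S)<1/\beta$, so $\beta<1/2$.

It remains to show that one of the three edges of this triangle can be moved from $S^*$ to $S-S^*$ without creating a copy of $H'$ there. Otherwise, let $U_1,U_2,U_3$ be copies created by the three edges, and let $U$ be their union. If every two of them share just one vertex, then $w(U)=3\gamma-3$. If not, we may assume that $U_1\cap U_2$ has at least two vertices. So does $(U_1\cup U_2)\cap U_3$, and both of these graphs lie in $S-S^*$. Hence $w(U)\le3\gamma-2(2-\beta)<3\gamma-3$. Either way we contradict \eqref{eq:heavy}, which proves the claim.

Colour each $S-S^*$ green, and let $K^*$ consist of the old edges of $K$ and all the graphs $S^*$. By \eqref{eq:fit}, the edges of any non-empty $F\subseteq K^*$ cost, in the sense of $w^*$, no more than the total load on $V(F)$, which is less than $v(F)$. So $K^*$ is sparse with respect to $w^*$, and we colour it red and blue as in \eqref{eq:two}. A red or blue copy of $J$ would have $w^*>\gamma$, whereas \eqref{eq:marked}, with $2-\gamma$ in place of $\beta$, gives $w^*\le\gamma$.
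\end{proof}

\section{The proof of Theorem~\ref{thm:main}(a)}\label{sec:upper}

We now show that the player can do no better. If $\gamma=\lambda$, this follows by applying the R\"odl--Ruci\'nski theorem to $G'$, so we assume that $\gamma<\lambda$. Let $B_1,\dots,B_k$ be the blocks of $H$. Each $B_i$ has an edge $h_i$ such that $B_i\setminus h_i$ contains no core.

\subsection{An overview of the proof}

As in~\cite{FKRRT03,CDLM20}, we look for colour-forced pairs, which in our case complete both a red and a blue copy of every block. When $\gamma>0$, no bounded set of edges of $G'$ need be enough to defeat the player, and we must instead prove a Ramsey theorem for the blocks that she is forced to create.

We first show that a successful colouring of $G$ can be replaced by two independent random graphs, one red and one blue, from which a few edges have been deleted. We then let this one colouring face many independent copies of $G'$. The number of copies is chosen so that the forced blocks are about as numerous as the old edges. A single application of the container method~\cite{BMS15,ST15}, in the style of Nenadov and Steger~\cite{NS16}, then handles both at once. For three colours we treat whole copies of $H$ in $G'$ as the elements being coloured, an idea taken from Mousset, Nenadov and Samotij~\cite{MNS20}.

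\subsection{Some preliminaries}

We use Janson's inequality in the following form (see~\cite[Corollary 2.3]{AMS23}).

\begin{proposition}\label{prop:janson}
Let $Y$ be a random subset of a finite set, with elements chosen independently, and let $A_1,\dots,A_m$ be non-empty sets. Let $\mu=\sum_i\PP[A_i\subseteq Y]$ and $\Delta=\sum\PP[A_i\cup A_j\subseteq Y]$, summing over ordered pairs $(i,j)$ with $A_i\cap A_j\ne\emptyset$, including $i=j$. If $x=\mu^2/(800\Delta)$, then with probability at least $1-e^{-x}$ the set $Y$ contains more than $x$ pairwise disjoint sets $A_i$.
\end{proposition}

The next lemma is a variant of the hard-core container lemma of Campos and Samotij~\cite[Theorem B]{CS24}. We include the short proof, which follows their approach.

\begin{lemma}\label{lem:container}
Let $\mc I$ be a down-closed family of subsets of a finite set $V$ and let $\delta\in(0,1)$. Let $X$ contain each $v\in V$ independently with probability $\pi_v\le1/2$, and put $\mu=\EE|X|$. Then every $T\in\mc I$ can be assigned a container $C(T)\subseteq V$ so that the following hold.
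\begin{itemize}
\item[(i)] If $\{v_1,\dots,v_s\}\in\mc I$ and $v_i\notin C(\{v_1,\dots,v_{i-1}\})$ for every $i$, then $s\le2\mu/\delta$.
\item[(ii)] The least number of elements whose deletion from $X\cap C(T)$ leaves a member of $\mc I$ has expectation at most $\delta\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P(T)=\PP[X\cup T\in\mc I]$ and $C(T)=\{v:P(T\cup\{v\})\ge(1-\delta)P(T)\}$. For $T\in\mc I$ we have $P(T)\ge\PP[X=\emptyset]\ge e^{-2\mu}$. In (i) this gives $(1-\delta)^s\ge e^{-2\mu}$, as required.

For (ii), let $X'$ be distributed as $X$ conditioned on $X\cup T\in\mc I$, so that $X'\in\mc I$. Reveal $X'$ one element at a time. As the conditioning event is decreasing, each $v$ appears with conditional probability at most $\pi_v$, so we may couple the two sets with $X'\subseteq X$. For $v\in C(T)$ we have $\PP[v\in X']=\pi_vP(T\cup\{v\})/P(T)\ge(1-\delta)\pi_v$. Hence $\EE|(X\setminus X')\cap C(T)|\le\delta\mu$.
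\end{proof}

Finally, we record the usual union bound over containers. Let $Y$ be as in Proposition~\ref{prop:janson} and consider a finite set of \emph{objects}, each with a non-empty \emph{support}. An object is \emph{present} if its support lies in $Y$, and objects are \emph{disjoint} if their supports are.

\begin{lemma}\label{lem:union}
Suppose that $x\to\infty$, that $s=o(x)$ and that the expected number of present objects is $O(x)$. For each set $T$ of at most $s$ pairwise disjoint objects, let $E_T$ be a decreasing event of probability $e^{-\Omega(x)}$, uniformly in $T$. Then w.h.p.\ $E_T$ fails for every such $T$ whose members are all present.
\end{lemma}

\begin{proof}
By Harris's inequality, the probability that some such $E_T$ holds is at most
\[ e^{-\Omega(x)}\sum_T\PP[\text{all members of $T$ are present}]\le e^{-\Omega(x)}\sum_{i\le s}\frac{O(x)^i}{i!}=e^{-\Omega(x)+o(x)}.\qedhere \]
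\end{proof}

\subsection{Reduction to a random colouring}

Fix $r\in\{2,3\}$, $c>0$ and $\eps>0$. Call a tuple $(Z_1,\dots,Z_r)$ of possibly overlapping graphs on $[n]$ \emph{safe} if, with probability at least $\eps$, the edges of $G_{n,q}$ can be $r$-coloured so that, for every $i$, the union of $Z_i$ and the edges of colour $i$ contains no $H$. To prove that $q$ is fatal, it suffices to show, for all $c$ and $\eps$, that w.h.p.\ $G$ has no colouring whose colour classes form a safe tuple. We argue by contradiction. Passing to a subsequence, \emph{we assume from now on that $G$ has a safe colouring with probability $\Omega(1)$}.

Let $\omega_n\le\log n$ tend to infinity, and put
\[ \eta=1/\log\omega_n,\qquad p'=\eta p,\qquad \Lambda=n^2p'=c\eta n^\lambda. \]
Note that $\eta\to0$, that $\eta=n^{-o(1)}$ and that $\omega_n\eta^{C}\to\infty$ for every constant $C$.

\begin{lemma}\label{lem:reduce}
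For any fixed $t\ge v(H)$, there is a graph $\Gamma$ on $[n]$, containing $\Omega(n^t)$ copies of $K_t$, with the following property. Let $R_1$ and $R_2$ be independent random subgraphs of $\Gamma$, each containing every edge independently with probability $p'$. Then w.h.p.\ one can delete $o(\Lambda)$ edges from $R_1$ and $R_2$ to obtain graphs $Z_1$ and $Z_2$ such that $(Z_1,Z_2)$, or $(Z_1,Z_2,\emptyset)$ if $r=3$, is safe.
\end{lemma}

\begin{proof}
The safe tuples form a down-closed family $\mc I$ of subsets of $V=E(K_n)\times[r]$. Apply Lemma~\ref{lem:container} with $\pi_v=p'$ and $\delta=\sqrt\eta$. Here $\mu=O(\Lambda)$, so $2\mu/\delta=o(n^2p)$.

For $T\in\mc I$, colour each pair $e$ by the set $\{i:(e,i)\in C(T)\}$. By Ramsey's theorem and averaging, there is a set $A(T)\subseteq[r]$ whose colour class $\Gamma(T)$ contains $\Omega(n^t)$ copies of $K_t$, and hence $\Omega(n^{v(H)})$ copies of $H$. If $|A(T)|\le1$, let $E_T$ be the event that $G\cap\Gamma(T)$ contains no $H$. In all other cases let $E_T$ be empty. Every $F\subseteq H$ with an edge has $n^{v(F)}p^{e(F)}=\Omega(n^2p)$, so Proposition~\ref{prop:janson} gives $\PP[E_T]=e^{-\Omega(n^2p)}$.

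Apply Lemma~\ref{lem:union} with $Y=E(G)$ and $x=n^2p$, giving $(e,i)$ the support $\{e\}$. We find an outcome $G$ that satisfies the conclusion of that lemma and has a safe colouring $I\in\mc I$. Starting from $T=\emptyset$, add elements of $I\setminus C(T)$ to $T$ one at a time until $I\subseteq C(T)$. Then $|T|\le2\mu/\delta$, so $E_T$ fails. If $|A(T)|\le1$, then $G\cap\Gamma(T)$ would contain a copy of $H$ whose edges all have colours in $A(T)$, which is impossible as $I$ is $H$-free. So, permuting the colours, we may assume that $1,2\in A(T)$.

Take $\Gamma=\Gamma(T)$. The pair $(R_1,R_2)$ is distributed as the restriction of $X\cap C(T)$ to $E(\Gamma)\times\{1,2\}$. Since $\delta\mu=o(\Lambda)$, the result follows from Lemma~\ref{lem:container}(ii) and Markov's inequality.
\end{proof}

\subsection{Colour-forced gadgets}

Let $Q$ be a fixed graph without isolated vertices, let $\kappa\in[0,\lambda)$ and suppose that
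\begin{equation}\label{eq:Q}
n^{v(F)}q^{e(F)}\ge\omega_n^2n^\kappa\quad\text{for every $F\subseteq Q$ with an edge.}
\end{equation}
We build a graph $D$ from $Q$, whose edges we call new. For each $g\in E(Q)$, $i\in[k]$ and $\chi\in\{1,2\}$, attach a copy $B_{g,i,\chi}$ of $B_i$, identifying $h_i$ with $g$. The other vertices of this copy are \emph{private} to it, and its other edges are old and have colour $\chi$.

Fix linear orders on $V(H)$ and $V(Q)$, and make each identification so that the smaller end of $h_i$ goes to the smaller end of $g$. Two linear orders that agree on their common elements have a common extension. We may therefore order $V(D)$ so that every $B_{g,i,\chi}$ is ordered in the same way as $B_i$. Writing $u=v(D)$, every $u$-subset $x$ of $[n]$ then carries a unique order-preserving copy $D(x)$ of $D$.

Take $\Gamma,R_1,R_2,Z_1,Z_2$ from Lemma~\ref{lem:reduce}, for some $t\ge u$, with $Z_1$ and $Z_2$ determined by $R_1$ and $R_2$. Let $N=\lceil\Lambda/(\omega_nn^\kappa)\rceil$, so that $N\to\infty$ and $N=o(\Lambda)$. Let $G^1,\dots,G^N$ be copies of $G_{n,q}$, independent of each other and of $R_1,R_2$. Call $j\in[N]$ \emph{good} if $G^j$ has a colouring as in the definition of safety for $Z_1$ and $Z_2$, and fix one such colouring for each good $j$. By Chebyshev's inequality, w.h.p.\ at least $\eps N/2$ indices are good.

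A \emph{gadget} is a pair $(x,j)$, where $x$ is the vertex set of a $K_u$ in $\Gamma$ and $j\in[N]$. We toss an independent coin for each gadget. The gadget is \emph{present} if its coin shows heads, the old edges of $D(x)$ of colour $\chi$ lie in $R_\chi$ for $\chi=1,2$, and the new edges of $D(x)$ lie in $G^j$. Its support consists of these independent events. The bias of the coins is chosen so that each gadget is present with probability exactly $\omega_nn^{\kappa-u}$. This is possible by \eqref{eq:Q}: as the blocks are tight, the probability without the coin is $(c\eta)^{e(D)-e(Q)}n^{v(Q)-u}q^{e(Q)}$.

\begin{lemma}\label{lem:gadget}
Let $W$ be a set of $\Omega(n^uN)$ gadgets. With probability $1-e^{-\Omega(\Lambda)}$, there are $\Omega(\Lambda)$ pairwise disjoint present gadgets in $W$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:janson}. We have $\mu=\Theta(\Lambda)$, so it suffices to show that $\Delta=O(\Lambda)$. The diagonal terms contribute $\mu$. Consider the pairs of distinct gadgets whose supports meet in the events corresponding to a given subgraph $F\subseteq D$, with $a$ old edges, $a'$ new edges and no isolated vertices. If $a'>0$, the two gadgets have the same index. These pairs therefore contribute $O(\Lambda^2/\Phi_F)$, where
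\[ \Phi_F=n^{v(F)}(p')^{a}\ \text{ if } a'=0\qquad\text{and}\qquad \Phi_F=Nn^{v(F)}(p')^{a}q^{a'}\ \text{ if } a'>0. \]
We show that $\Phi_F\ge\Lambda$. Observe that, in each attached block, the number of private vertices of $F$ is at least $\alpha$ times the number of old edges of $F$. Indeed, together with $g$ they form a subgraph of the block, on which $f\ge\lambda$.

If $a'>0$, this observation and \eqref{eq:Q} give $\Phi_F\ge N(c\eta)^a\omega_n^2n^\kappa\ge\Lambda$. If $F$ is a single old edge, then $\Phi_F=\Lambda$. If $a'=0$ and $a\ge2$, it is enough to show that $f(F)>\lambda$. Suppose first that some attached block contains at least two edges of $F$, forming a graph $F_1$. Then $f(F_1)>\lambda$, as $B_i\setminus h_i$ contains no core, and $f(F)\ge f(F_1)$ by the observation. Otherwise, each edge of $F$ has a private end of its own, and so $f(F)\ge\lambda+(a-1)(1-\alpha)>\lambda$.
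\end{proof}

\subsection{Finishing the proof}

Suppose that $q=\omega(q_r)$. Let $\kappa=\gamma$, and let $Q=K_2$ if $r=2$ and $Q=H$ if $r=3$. Then \eqref{eq:Q} holds when $\omega_n$ grows slowly enough. In both cases, if $j$ is good, then every copy of $Q$ in $G^j$ has an edge of colour $1$ or $2$.

A \emph{label} is a pair $a=(g,\chi)\in E(Q)\times\{1,2\}$. For each label we form an ordered graph $H_a$ as follows. Start with $H$ and, for each $i\in[k]$, add a copy $D_i$ of $D$, identifying its subgraph $B_{g,i,\chi}$ with $B_i$ and keeping all other vertices distinct. Order the vertices consistently with the orders on $H$ and the $D_i$. Every $H_a$ has $b=v(H)+\sum_i(u-v(B_i))$ vertices. Choose $t$ so that, however the $u$-subsets of a $t$-set are labelled, there is a $b$-set all of whose $u$-subsets have the same label.

Our objects are the labelled gadgets $(x,j,a)$, with the same support as $(x,j)$, and the coloured edges $(e,\chi)\in E(\Gamma)\times\{1,2\}$, which are present when $e\in R_\chi$. Given a $K_b$ in $\Gamma$, an index $j$ and a label $a=(g,\chi)$, embed $H_a$ in the $K_b$, preserving the order. The corresponding \emph{frame} consists of the objects $(x_i,j,a)$, where $x_i$ is the image of $V(D_i)$, and the objects $(e,\chi)$, where $e$ is the image of a link of $H$.

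Let $\mc I$ be the family of sets of objects that contain no frame. Apply Lemma~\ref{lem:container} with $\delta=\sqrt\eta$, taking $\pi_v=\eta\omega_nn^{\gamma-u}$ for labelled gadgets and $\pi_v=\eta p'$ for coloured edges. Then $\mu=O(\eta\Lambda)$, so $s=2\mu/\delta=o(\Lambda)$.

\begin{lemma}\label{lem:frames}
Every container $C(T)$ contains $o(n^bN)$ frames.
\end{lemma}

\begin{proof}
Suppose that $C(T)$ contains $\Omega(n^bN)$ frames. We show that w.h.p.\ $X\cap C(T)$ contains $\Omega(\eta\Lambda)$ frames with no object in common. Since $\delta\mu=o(\eta\Lambda)$, this contradicts Lemma~\ref{lem:container}(ii).

A non-empty subset of a frame corresponds to a subgraph $J\subseteq H$, formed by $y$ blocks and $\ell$ links. It covers $v(J)+\sum(u-v(B_i))$ vertices, where the sum is over these $y$ blocks. As $v(B_i)=\lambda+\alpha e(B_i)$, the expected number of such subsets in $X$, taken over all positions in $K_n$ and all indices, is of order
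\[ \Phi_J=N^{\min\{y,1\}}(\eta\omega_n)^y(c\eta^2)^\ell\, n^{f(J)-y(\lambda-\gamma)}. \]
As in the previous proof, Proposition~\ref{prop:janson} applies to the frames in $C(T)$ with $x=\Omega(\min_J\Phi_J)$. It remains to check that $\Phi_J\ge\eta\Lambda$, which is immediate when $J$ is a single block or a single link. If $y\le1$ and $J$ is neither of these, then $f(J)>\lambda$, because blocks and links are maximal tight subgraphs, and so $\Phi_J\ge n^{\Omega(1)}\Lambda$. If $y\ge2$, then $\tau(J)\ge y$, and \eqref{eq:gamma} gives $f(J)-y(\lambda-\gamma)\ge\gamma$. Hence $\Phi_J\ge\eta\Lambda(\eta\omega_n)^{y-1}(c\eta^2)^\ell\ge\eta\Lambda$.
\end{proof}

Fix $T\in\mc I$ and $S\subseteq[N]$ with $|S|\ge\eps N/2$. Call a coloured edge \emph{missed} if it is not in $C(T)$. Call a gadget $(x,j)$ \emph{missed} if $j\in S$ and $(x,j,a)\notin C(T)$ for every label $a$. Consider a $K_t$ in $\Gamma$ and an index $j\in S$. By the choice of $t$, the clique contains a missed coloured edge, a missed gadget with index $j$, or a frame with index $j$ lying in $C(T)$. There are $\Omega(n^tN)$ choices for the clique and the index, and by Lemma~\ref{lem:frames} the last alternative accounts for only $o(n^tN)$ of them. So there are $\Omega(n^2)$ missed coloured edges or $\Omega(n^uN)$ missed gadgets.

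By Chernoff's inequality or Lemma~\ref{lem:gadget}, there is a constant $\theta>0$ such that, with probability $1-e^{-\Omega(\Lambda)}$, we can find $\theta\Lambda$ missed coloured edges or gadgets that are present and pairwise disjoint. Let $E_T$ be the event that this fails for some $S$ (and let $E_T$ be empty if $T\notin\mc I$). This event is decreasing and has probability at most $2^Ne^{-\Omega(\Lambda)}=e^{-\Omega(\Lambda)}$. Thus Lemma~\ref{lem:union} applies with $x=\Lambda$.

Fix an outcome for which the conclusions of Lemmas~\ref{lem:union} and~\ref{lem:reduce} hold and the set $S$ of good indices has size at least $\eps N/2$. Define a set $I$ of present objects as follows. Include $(e,\chi)$ whenever $e\in Z_\chi$. For each present gadget $(x,j)$ with $j\in S$ that uses no deleted edge, include $(x,j,(g,\chi))$, where $g\in E(Q)$ is an edge whose image in $D(x)$ has colour $\chi\in\{1,2\}$ in $G^j$. A frame in $I$ would give a copy of $H$ in the union of $Z_\chi$ and the edges of $G^j$ of colour $\chi$. Hence $I\in\mc I$.

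Starting from $T=\emptyset$, keep adding to $T$ an element of $I\setminus C(T)$ that is disjoint from all members of $T$, for as long as one exists. By Lemma~\ref{lem:container}(i), we stop with $|T|\le s$, so $E_T$ fails. Among the resulting $\theta\Lambda$ pairwise disjoint, present and missed edges or gadgets, only $o(\Lambda)$ use a deleted edge and only $O(s)=o(\Lambda)$ meet the support of a member of $T$. Any other one gives an element of $I\setminus C(T)$ that could have been added to $T$. This contradiction proves Theorem~\ref{thm:main}(a), and with Section~\ref{sec:lower} it proves part (b).

\medskip
To complete part (c), let $H$ consist of $k\ge2$ triangles sharing a vertex. A subgraph $F$ with edges in $y\ge1$ of the triangles has $v(F)-e(F)/2\ge1+y/2$ and $\tau(F)\le y$, with equality in both for $F=H$. So $m_2(H)=2$, the blocks are the triangles, $\gamma=1$ and $H$ is extremal. Suppose that $r=2$ and $q=\omega(n^{\gamma_0-2})=\omega(n^{-2k/(2k-1)})$. Then \eqref{eq:Q} holds with $Q=K_{1,2k-1}$ and $\kappa=0$. By Lemma~\ref{lem:gadget} and a union bound over the at most $2^N$ possible sets of good indices, w.h.p.\ there are $\Omega(\Lambda)$ pairwise disjoint present gadgets with good indices. One of these uses no deleted edge. In its copy of $Q$, some $k$ edges have the same colour, and triangles of that colour attached to them form a copy of $H$. This contradicts the definition of a good index, so $q$ is fatal. \qed

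\section{The proof of Theorem~\ref{thm:class}}

It remains to treat forests and to pass from two colours to three when (c) fails. We again ignore isolated vertices of $H$.

\subsection{From two colours to three}

\begin{lemma}\label{lem:gap}
If $n^{-2+\delta}$ is harmless for two colours, where $\delta>0$, then $n^{-1/m(H)+\delta'}$ is harmless for three colours for some $\delta'>0$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/3$. With $q=n^{-2+\delta}$, the graph $G_{n,q}$ is w.h.p.\ a matching with at least $n^\delta/3$ edges, uniformly distributed given its size. So w.h.p.\ $G$ has a red/blue colouring that extends w.h.p.\ to a uniformly random matching of any given size up to $n^\delta/3$.

Let $H'$ be a minimal subgraph of $H$ with $e(H')/v(H')=m(H)$. The union of two distinct intersecting copies of $H'$ has density greater than $m(H)$. Hence, if $q=n^{-1/m(H)+\delta'}$ with $\delta'$ small, Markov's inequality shows that w.h.p.\ the copies of $H'$ in $G'$ are vertex-disjoint and number at most $n^\delta/3$. Choose a random edge from each. Given their number, these edges form a uniformly random matching independent of $G$, so w.h.p.\ the red/blue colouring extends to them. Colour all other new edges green.
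\end{proof}

\subsection{Forests}

For $a,b\ge0$, let $Y_{a,b}$ be the tree obtained from a path with two edges by attaching $a$ leaves to one end and $b$ leaves to the other. The trees with a bipartition class of size at most two are exactly the stars and the trees $Y_{a,b}$. If $H$ is a matching, then (a) and (b) hold because $G'$ alone contains a large matching. For all other forests, $m_2(H)=1$ and $p=c/n$. We use standard facts about the components of $G_{n,c/n}$, for which see~\cite{JLR00}.

\begin{proposition}\label{prop:forestno}
If a forest $H$ has a component $T$ whose bipartition classes both have size at least three, then $n^{-5/3}$ is harmless for two colours.
\end{proposition}

\begin{proof}
For small $c$, w.h.p.\ all components of $G$ have $O(\log n)$ vertices, at most $\log n$ vertices lie outside tree components and, by the R\"odl--Ruci\'nski theorem, $G$ has a $T$-free $2$-colouring. Use this colouring on the components that are not trees. Root each tree component, let $\chi(v)$ be the parity of the depth of $v$ and give the edges from $v$ to its children colour $\chi(v)$. In the trees, all monochromatic components are stars. The one containing $v$ in colour $\chi(v)$ is centred at $v$, while in the other colour $v$ is a leaf or isolated.

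W.h.p.\ the ends of the edges of $G'$ all lie in different tree components, so we can treat each edge $uv$ of $G'$ separately. If $\chi(u)\ne\chi(v)$, either colour creates only a subgraph of some $Y_{a,b}$, which does not contain $T$. If $\chi(u)=\chi(v)$ and $T$ is not a double star, use colour $\chi(u)$, which creates only a star or a double star. If $T$ is a double star, then it has two adjacent vertices of degree at least three. We then use the other colour, which creates no such pair.
\end{proof}

\begin{proposition}\label{prop:forestyes}
If each component of a forest $H$ has a bipartition class of size at most two, then (a) and (b) of Theorem~\ref{thm:class} hold.
\end{proposition}

\begin{proof}
We may assume that $H$ is not a matching. Let $h=v(H)$ and $Y=Y_{h,h}$, so that $h$ disjoint copies of $Y$ contain $H$. For any $c>0$, w.h.p.\ $G$ has $\Omega(n)$ components isomorphic to the complete $3(h+2)$-ary tree of depth three. Fix an $H$-free colouring with at most three colours. All but $3h$ of these components contain no monochromatic $Y$.

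In such a component, give each non-leaf vertex a \emph{main colour}, one in which it is joined to at least $h+2$ children. Among the children joined to a vertex in its main colour, at most one has that same main colour, or else we would find a monochromatic $Y$. So if the root $z$ has main colour $i$, then it is joined in colour $i$ to two children $x,x'$ with a common main colour $j\ne i$. Likewise, $x$ is joined in colour $j$ to a child $y$ with main colour $\ell\ne j$. We keep $\Omega(n)$ components with the same triple $(i,j,\ell)$.

Call an edge \emph{special} if it joins the vertex $x$ or $x'$ of one component to the vertex $y$ of another. Each of the following creates a monochromatic $Y$:
\begin{itemize}
\item a special edge of colour $j$;
\item a special edge of colour $\ell$, if $\ell=i$;
\item two special edges of colour $\ell$ at the same vertex $x$ or $x'$.
\end{itemize}
With two colours we have $\ell=i$, so every special edge forces a monochromatic $Y$. If $q=\omega(n^{-2})$, then w.h.p.\ $G'$ has $2h$ special edges whose ends lie in distinct components. These force a monochromatic $H$, proving (a).

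With three colours, let $\chi$ be the colour other than $j$ and $\ell$. For each component $T$ of $H$, we describe a configuration that forces either a copy of $Y$ in colour $j$ or $\ell$, or a copy of $T$ in colour $\chi$. If $\ell=i$, take a copy of $T$ made of special edges, with its vertices in different components. Now suppose that $\ell\ne i$, so that $\chi=i$. If $T$ is a star, it already appears at $z$ in colour $i$. If $T=Y_{a,b}$, take $a+1$ special edges at $x$ and $b+1$ at $x'$, where $x$ and $x'$ are in the same component and the other ends are in distinct components. Unless a $Y$ of colour $j$ or $\ell$ is created, at least $a$ of the former and $b$ of the latter have colour $i$. Together with the path $xzx'$, they form $T$.

Each configuration uses at most $e(T)$ edges of $G'$, which join components of $G$ in the pattern of a tree. If $q=\omega(n^{-1/m(H)})$, then $n^{s+1}q^s\to\infty$ for all $s\le e(T)$. We divide our components into a bounded number of groups of linear size and apply Proposition~\ref{prop:janson} in each. This shows that w.h.p.\ there are $2h$ configurations for every $T$, all on disjoint sets of components. In an $H$-free extension, at most $2(h-1)$ of them contain a $Y$ of colour $j$ or $\ell$. The others then supply a copy of $H$ in colour $\chi$, a contradiction.
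\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
If $H$ contains a cycle, then (c) says exactly that $\gamma(H)=0$, as the inequality in (c) always holds when $\tau(J)\le1$. So (c) implies (a) and (b), by Theorem~\ref{thm:main}(a) or Proposition~\ref{prop:forestyes}. If (c) fails, then by Theorem~\ref{thm:main}(c) or Proposition~\ref{prop:forestno}, some $n^{-2+\delta}$ with $\delta>0$ is harmless for two colours. Lemma~\ref{lem:gap} gives the corresponding statement for three colours. Hence (a) and (b) both fail.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:class} covers all graphs, but Theorem~\ref{thm:main} does not determine every threshold. For exceptional graphs we know in general only that the critical number of extra edges for two colours lies between $n^{2\gamma/3}$ and $n^\gamma$. For three colours we have the upper bound $q_3$ and the polynomial lower bound from Theorem~\ref{thm:class}. Nor have we found the thresholds for the forests that violate condition (c) of that theorem.

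Triangles sharing a vertex show that an exception for stars is needed. There the player is defeated by a single star in $G'$, long before the global argument applies. We do not know whether the exception for triangles is needed. A natural test case is the graph obtained by gluing a triangle onto each edge of a triangle. It has $\gamma=3/2$, and no star meets all of its cores. Is its two-colour threshold $n^{-1/2}$?

Finally, it would be interesting to know the thresholds for general $H$ when $p$ is polynomially smaller than $n^{-1/m_2(H)}$. The results of~\cite{AMS23} show that this question is already delicate for triangles.

\end{document}
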